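# The Tan 2Θ theorem for indefinite quadratic forms via a Lyapunov function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Tan 2Θ theorem of Grubišić, Kostrykin, Makarov and Veselić. A two-line identity shows that the hypothesis makes $\sin^2\theta\,\|x\|^2-\|x_-\|^2$ nonincreasing along solutions of $\dot x=-(B-\mu)x$. Solutions starting in the positive spectral subspace of $B$ tend to zero, so this quantity is nonnegative on that subspace. This is the required angle bound. The proof uses no sectorial operators, polar decomposition, angular operators or finite-dimensional approximation.

## 1. The theorem

Let $\mathcal H\neq\{0\}$ be a real or complex Hilbert space. Inner products and forms are linear in the second argument. For a form $\mathfrak t$ we write $\mathfrak t[x]=\mathfrak t[x,x]$ and $(\mathfrak t-\mu)[x,y]=\mathfrak t[x,y]-\mu\langle x,y\rangle$.

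Let $J$ be a self-adjoint involution with eigenspaces $\mathcal H_\pm=\operatorname{Ran}(I\pm J)$. Put $x_\pm=\frac12(x\pm Jx)$, and let $\Pi x=x_+$ be the orthogonal projection onto $\mathcal H_+$. The hypotheses of [5] are the following.

**(H1)** The forms $\mathfrak a$ and $\mathfrak v$ are symmetric on a dense subspace $\mathcal D=J\mathcal D$, and
$$
\mathfrak a[Jx,y]=\mathfrak a[x,Jy],\qquad \mathfrak v[Jx,y]=-\mathfrak v[x,Jy]\qquad(x,y\in\mathcal D).
$$

Set $\mathfrak b=\mathfrak a+\mathfrak v$, and for real $\mu$ set $\mathfrak a_\mu[x,y]=(\mathfrak a-\mu)[x,Jy]$.

**(H2)** The form $\mathfrak a_0$ is closed with a positive lower bound, and $|\mathfrak v[x]|\le C\,\mathfrak a_0[x]$ on $\mathcal D$ for some $C<\infty$.

Let $m_\pm>0$ be the greatest lower bound of $\mathfrak a_0$ on $\mathcal D\cap\mathcal H_\pm$, with $m_\pm=\infty$ if $\mathcal H_\pm=\{0\}$. By (H1), $\mathfrak a_\mu[x]=\mathfrak a_\mu[x_+]+\mathfrak a_\mu[x_-]$. Hence, for $\mu\in\Delta:=(-m_-,m_+)$,
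$$
\mathfrak a_\mu[x]\ge\delta_\mu\|x\|^2,\qquad \delta_\mu:=\min\{m_+-\mu,\ m_-+\mu\}>0. \tag{1}
$$
Define
$$
v_\mu=\sup_{0\ne x\in\mathcal D}\frac{|\mathfrak v[x]|}{\mathfrak a_\mu[x]},\qquad v=\inf_{\mu\in\Delta}v_\mu\le C.
$$

A self-adjoint operator $B$ is *associated* with $\mathfrak b$ if $\operatorname{Dom}B\subset\mathcal D$ and
$$
\mathfrak b[z,x]=\langle z,Bx\rangle\qquad(z\in\mathcal D,\ x\in\operatorname{Dom}B).
$$
Under (H1) and (H2), each of $\mathfrak a$ and $\mathfrak b$ has exactly one associated operator. We prove this known fact in Section 4, so that no result of [5] is assumed. We write $E_B$ for the spectral measure of $B$.

**Theorem 1** ([5, Theorem 3.1]). *Assume (H1) and (H2). Let $A$ and $B$ be associated with $\mathfrak a$ and $\mathfrak b$, and put $P=E_A((0,\infty))$ and $Q=E_B((0,\infty))$. Then*
$$
\|P-Q\|\le\sin\Bigl(\tfrac12\arctan v\Bigr)<\frac{\sqrt2}{2}.
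$$

## 2. Known proofs and what is new

Davis and Kahan [3] proved the Tan 2Θ theorem for bounded perturbations. Kostrykin, Makarov and Motovilov [7] extended their geometric method to bounded operators without a spectral gap. They write the perturbed subspace as the graph of an angular operator, test $B$ on singular vectors of that operator, and pass to the limit from finite dimensions.

Motovilov and Selin [9] treated unbounded operator perturbations. Their main tool is an accretivity theorem for the isometric factor in a polar decomposition [9, Theorem 4], proved by integrating a resolvent expression.

Theorem 1 is due to Grubišić, Kostrykin, Makarov and Veselić [5], and theirs is the simplest proof of it that I know. It has four stages:

1. Show that the auxiliary form $\mathrm i\,\mathfrak v[x,Jy]$ has the same relative bounds as $\mathfrak v$.
2. Use the representation theorem for sectorial forms to realize $J(B-\mu)$ as an m-sectorial operator.
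3. Apply Woronowicz's theorem [11], by which the unitary polar factor of this operator is sectorial with the same angle.
4. Identify that factor as $J\operatorname{sign}B$ and estimate its distance from $I$ through its spectrum.

The analytic difficulty lies in stage 3, where [5] quotes the theorem it needs.

**What is new here is the proof.** It replaces these stages by the identity (2) below and the differentiation of one scalar function. The same identity gives the spectral gap and the existence of $B$. Beyond elementary Hilbert space facts, the only tool is the spectral theorem for $B$ itself. The argument works over the reals as written, and Section 5 shows that it needs neither closedness nor a spectral gap.

The principle behind Step 2 is classical. It is Lyapunov's method with an indefinite quadratic form; see [2], and [12] for its use as the "cone condition" for inertial manifolds. The related notion of accretivity in an indefinite inner product was used to control angular operators by Langer and Tretter [8] and by Cuenin [1]. The contribution here is the observation that, for the right quadratic form, Lyapunov's inequality is exactly the relative bound in Theorem 1. To my knowledge the theorem has not been proved in this way before.

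## 3. Proof of Theorem 1

For $0<\theta\le\pi/4$ put $s=\sin\theta$ and $c=\cos\theta$. Define a bounded self-adjoint operator $G$ by
$$
Gx=s^2x-x_-=s^2x_+-c^2x_-.
$$
It maps $\mathcal D$ into $\mathcal D$. For $x\in\mathcal D$ and $\mu\in\mathbb R$ we have
$$
\boxed{\ \operatorname{Re}\,(\mathfrak b-\mu)[Gx,x]=\mathfrak a_\mu[y]-\cot 2\theta\cdot\mathfrak v[y],\qquad y=sx_++cx_-.\ } \tag{2}
$$
Indeed, (H1) gives $\mathfrak a[x_+,x_-]=0$ and $\mathfrak v[x_\pm]=0$, so
$$
(\mathfrak a-\mu)[Gx,x]=s^2(\mathfrak a-\mu)[x_+]-c^2(\mathfrak a-\mu)[x_-]=\mathfrak a_\mu[y],
$$
$$
\operatorname{Re}\mathfrak v[Gx,x]=(s^2-c^2)\operatorname{Re}\mathfrak v[x_+,x_-]=\frac{s^2-c^2}{2sc}\,\mathfrak v[y].
$$
For $\theta=\pi/4$ the identity reads
$$
\operatorname{Re}\,(\mathfrak b-\mu)[Jx,x]=\mathfrak a_\mu[x]. \tag{3}
$$

**Step 1: the gap.** Let $\mu\in\Delta$. By (1), (3) and the Cauchy–Schwarz inequality, $\|(B-\mu)x\|\ge\delta_\mu\|x\|$ on $\operatorname{Dom}B$. So the self-adjoint operator $B$ has no spectrum in $\Delta$. Since $0\in\Delta$,
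$$
Q=E_B((\mu,\infty)),\qquad I-Q=E_B((-\infty,\mu))\qquad(\mu\in\Delta).
$$

**Step 2: monotonicity.** Fix $\theta\in(0,\pi/4)$ with $\tan2\theta>v$, and choose $\mu\in\Delta$ with $v_\mu\le\tan2\theta$. Then the right side of (2) is nonnegative.

Let $x\in\operatorname{Ran}E_B((\mu,\infty))$ and put $u(t)=e^{-t|B-\mu|}x$. By the spectral theorem, $u$ is continuous on $[0,\infty)$ and tends to $0$ as $t\to\infty$. For $t>0$ it satisfies $u(t)\in\operatorname{Dom}B$ and $u'(t)=-(B-\mu)u(t)$. Hence (2) gives
$$
\frac{d}{dt}\langle Gu,u\rangle=-2\operatorname{Re}\langle Gu,(B-\mu)u\rangle=-2\operatorname{Re}\,(\mathfrak b-\mu)[Gu,u]\le0 .
$$
A nonincreasing function that tends to $0$ is nonnegative. At $t=0$ this says $s^2\|x\|^2-\|x_-\|^2\ge0$, that is,
$$
\|x_-\|\le s\|x\|\qquad\text{for }x\in\operatorname{Ran}E_B((\mu,\infty)). \tag{4}
$$
Changing the signs of $J,\mathfrak a,\mathfrak v,B,\mu$ leaves the form $\mathfrak a_\mu$ unchanged and interchanges $x_+$ and $x_-$. Therefore also
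$$
\|x_+\|\le s\|x\|\qquad\text{for }x\in\operatorname{Ran}E_B((-\infty,\mu)). \tag{5}
$$

**Step 3: Pythagoras.** Given $x\in\mathcal H$, put $p=Qx$ and $q=x-p$. Then $(\Pi-Q)x=q_+-p_-$. By Step 1, (4) and (5),
$$
\|(\Pi-Q)x\|^2=\|q_+\|^2+\|p_-\|^2\le s^2\bigl(\|q\|^2+\|p\|^2\bigr)=s^2\|x\|^2 .
$$
Letting $\theta\downarrow\frac12\arctan v$ gives $\|\Pi-Q\|\le\sin(\frac12\arctan v)$, which is less than $\sqrt2/2$ because $v<\infty$. Applied with $\mathfrak v=0$, the same estimate gives $\|\Pi-P\|=0$. So $P=\Pi$, and the theorem follows. ∎

The proof does not require $J$ to preserve $\operatorname{Dom}B$, or $Q$ to preserve $\mathcal D$, or $\mathcal D$ to equal $\operatorname{Dom}|B|^{1/2}$. The form is evaluated only at $u(t)\in\operatorname{Dom}B$ and $Gu(t)\in\mathcal D$, and the derivative is taken in $\mathcal H$.

## 4. Existence and uniqueness of the operators

This is the standard construction by inversion; compare [4, 10].

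By (H2), $\mathcal D$ is a Hilbert space with inner product $\mathfrak a_0$, continuously embedded in $\mathcal H$. Denote its norm by $\|\cdot\|_0$. The involution $J$ is an isometry of this space, so $\mathfrak a[x,y]=\mathfrak a_0[x,Jy]$ is a bounded form on it. So is $\mathfrak v$, by (H2) and polarization.

By the Riesz theorem, $\mathfrak b[x,y]=\mathfrak a_0[x,Hy]$ for a bounded self-adjoint operator $H$ on $\mathcal D$. Identity (3), which uses only (H1), gives
$$
\|x\|_0^2=\operatorname{Re}\mathfrak a_0[Jx,Hx]\le\|x\|_0\,\|Hx\|_0 .
$$
Thus $\|Hx\|_0\ge\|x\|_0$, and the self-adjoint operator $H$ is invertible. By the Riesz theorem again, each $f\in\mathcal H$ determines a unique $Rf\in\mathcal D$ with
$$
\mathfrak b[z,Rf]=\langle z,f\rangle\qquad(z\in\mathcal D).
$$
The linear operator $R$ is defined on all of $\mathcal H$ and satisfies $\langle Rg,f\rangle=\mathfrak b[Rg,Rf]=\langle g,Rf\rangle$, so it is self-adjoint. It is injective because $\mathcal D$ is dense. Hence $B=R^{-1}$ is self-adjoint and associated with $\mathfrak b$.

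If $B'$ is also associated with $\mathfrak b$, then $RB'x=x$ on $\operatorname{Dom}B'$. So $B'\subset B$, and $B'=B$ since both are self-adjoint. Taking $\mathfrak v=0$ gives $A$. ∎

## 5. Complements

Nothing in this section is needed for Theorem 1.

**Sharpness.** The map $x\mapsto y$ in (2) is a bijection of $\mathcal D$. Replacing $y$ by $Jy$ reverses the sign of $\mathfrak v[y]$ and preserves $\mathfrak a_\mu[y]$. So for $\mu\in\Delta$ and $0<\theta<\pi/4$, the inequality $\operatorname{Re}(\mathfrak b-\mu)[Gx,x]\ge0$ on $\mathcal D$ is *equivalent* to $v_\mu\le\tan2\theta$.

As is well known, the final bound is attained in dimension two. Take
$$
A=J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad B=\begin{pmatrix}1&\tan2\theta\\ \tan2\theta&-1\end{pmatrix}.
$$
Then $v_\mu=\tan2\theta/\sqrt{1-\mu^2}$, so $v=\tan2\theta$. The range of $Q$ is spanned by $(\cos\theta,\sin\theta)$, so $\|P-Q\|=\sin\theta$.

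**Dropping (H2).** The same argument gives the following statement.

**Theorem 2.** *Assume only (H1), and let $B$ be any self-adjoint operator associated with $\mathfrak b$. Suppose that for some $\mu\in\mathbb R$ and $\theta\in(0,\pi/4]$,*
$$
\cot2\theta\cdot|\mathfrak v[x]|\le\mathfrak a_\mu[x]\qquad(x\in\mathcal D).
$$
*Put $N=\operatorname{Ker}(B-\mu)$, and let $Q$ be the orthogonal projection onto $\operatorname{Ran}E_B((\mu,\infty))\oplus(N\cap\mathcal H_+)$. Then $\|\Pi-Q\|\le\sin\theta$.*

*Proof.* The right side of (2) is nonnegative, so Step 2 gives (4) and (5). No gap is needed there, since $u(t)\to0$ by dominated convergence.

Let $x\in N$. By (3), $\mathfrak a_\mu[x]=0$. Since $\mathfrak a_\mu\ge0$, the Cauchy–Schwarz inequality gives $\mathfrak a_\mu[z,x]=0$ for all $z\in\mathcal D$. For $z\in\operatorname{Dom}B$, (H1) then yields
$$
\langle(B-\mu)z,Jx\rangle=(\mathfrak b-\mu)[z,Jx]=2\mathfrak a_\mu[z,x]-(\mathfrak b-\mu)[Jz,x]=0 .
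$$
Thus $Jx\in\operatorname{Ran}(B-\mu)^\perp=N$. So $N$ is $J$-invariant, and
$$
\operatorname{Ran}(I-Q)=\operatorname{Ran}E_B((-\infty,\mu))\oplus(N\cap\mathcal H_-).
$$
Adding an element of $N\cap\mathcal H_+$ to the vector $x$ in (4) leaves $x_-$ unchanged and does not decrease $\|x\|$. Hence the inequality in (4) holds on all of $\operatorname{Ran}Q$. Likewise the inequality in (5) holds on $\operatorname{Ran}(I-Q)$. The computation in Step 3 finishes the proof. ∎

For $\theta=\pi/4$ the hypothesis is just $\mathfrak a_\mu\ge0$, and the conclusion is $\|\Pi-Q\|\le\sqrt2/2$. This bound appears in [7] for bounded operators. It appears in [6, Theorem 3.3] for saddle point forms, where it is stated under the additional assumption $\mathcal D=\operatorname{Dom}|B|^{1/2}$.

## References

1. J.-C. Cuenin, *Block-diagonalization of operators with gaps, with applications to Dirac operators*, Rev. Math. Phys. 24 (2012); arXiv:1111.1361.
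2. Ju. L. Daleckiĭ and M. G. Kreĭn, *Stability of Solutions of Differential Equations in Banach Space*, Amer. Math. Soc., 1974.
3. C. Davis and W. M. Kahan, *The rotation of eigenvectors by a perturbation. III*, SIAM J. Numer. Anal. 7 (1970), 1–46.
4. L. Grubišić, V. Kostrykin, K. A. Makarov and K. Veselić, *Representation theorems for indefinite quadratic forms revisited*, Mathematika 59 (2013), 169–189.
5. L. Grubišić, V. Kostrykin, K. A. Makarov and K. Veselić, *The Tan 2Θ theorem for indefinite quadratic forms*, J. Spectr. Theory 3 (2013), 83–100; arXiv:1006.3190.
6. L. Grubišić, V. Kostrykin, K. A. Makarov, S. Schmitz and K. Veselić, *Diagonalization of indefinite saddle point forms*, arXiv:1710.05105.
7. V. Kostrykin, K. A. Makarov and A. K. Motovilov, *A generalization of the tan 2Θ theorem*, Oper. Theory Adv. Appl. 149 (2004), 349–372; arXiv:math/0302020.
8. H. Langer and C. Tretter, *Diagonalization of certain block operator matrices and applications to Dirac operators*, Oper. Theory Adv. Appl. 122 (2001), 331–358.
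9. A. K. Motovilov and A. V. Selin, *Some sharp norm estimates in the subspace perturbation problem*, Integral Equations Operator Theory 56 (2006), 511–542; arXiv:math/0409558.
10. G. Nenciu, *Self-adjointness and invariance of the essential spectrum for Dirac operators defined as quadratic forms*, Comm. Math. Phys. 48 (1976), 235–247.
11. S. L. Woronowicz, *A remark on the polar decomposition of m-sectorial operators*, Lett. Math. Phys. 1 (1977), 429–433.
12. S. Zelik, *Inertial manifolds and finite-dimensional reduction for dissipative PDEs*, arXiv:1303.4457.

Theorem numbers in [5], [6] and [9] refer to the arXiv versions.
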